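# The Branch Theorem for kneading sequences: several critical points and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaffl proved that the space of abstract quadratic kneading sequences branches only at periodic and preperiodic sequences. We extend this to one-parameter families of kneading data of any degree with two critical points. We show that it can fail for every configuration of three or more critical points, and find the largest number of branches at an exceptional parameter. In Kaffl's own setting we make the theorem quantitative: if sequences of periods n and n′ separate at a preperiodic sequence, its preperiod plus period is at most n+n′−5. Equality occurs for arbitrarily large n and n′. The same bound holds in the Mandelbrot set.

## 1. Introduction

### Known results

The Branch Theorem of Douady and Hubbard [DH, Proposition XXII.3] says that the combinatorial arcs leading to two postcritically finite parameters of the Mandelbrot set separate at a hyperbolic component or a Misiurewicz point. Schleicher [S] proved it for Multibrot sets.

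Kaffl [K1] extended it to all ⋆-periodic and preperiodic quadratic kneading sequences, including those realized by no polynomial. Her thesis [K2] covers unicritical kneading sequences of every finite degree. Haßler and Schleicher [HS1, HS2] constructed Hubbard trees for all unicritical kneading sequences, allowing infinite critical orbits and infinite degree. They showed that the branch points of these dynamical trees are eventually periodic, and studied the resulting order on quadratic sequences.

These parameter theorems concern one critical point, and their statements give no bound on the branch point. With two critical points there is an apparent obstruction: cubic laminations can have wandering branch points [BO]. In a lamination with r infinite critical orbits, such a point has at most r+1 branches [BL]; see also [C].

### Setting

A *scheme* is a tree S whose vertices are partitioned into a set A of *letters* and a finite set C of *critical points*. Every edge joins A to C, and every critical point has at least two neighbours. One critical point ⋆ is distinguished. The scheme records how a Julia set is cut at its critical points.

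The *degree* is |A|, which may be infinite. The quadratic scheme is 0 — ⋆ — 1. A cubic scheme has at most two critical points.

A *family* assigns to each μ∈A^ℕ critical values v_c(μ)∈A^ℕ, for c∈C. We require that v_⋆(μ)=μ, and that the first n letters of v_c(μ) depend only on the first n letters of μ. It is a *slice* if v_c is constant for every c≠⋆.

Let X consist of the sequences in A^ℕ and the *nodes* wc, where w is a finite word over A and c∈C. The node w⋆ stands for the ⋆-periodic sequence (w⋆)^∞. In Section 2 we define tree structures on X: a dynamical tree T_μ for each μ, and a parameter tree P. As for wakes in the Mandelbrot set, μ separates two points in P exactly when the critical value separates them in T_μ.

Let σ be the shift. A point of X is *rational* if it is one of the following:

- a node;
- an eventually periodic sequence;
- a sequence μ whose orbit hits a critical point, meaning that μ=u v_c(μ) for a word u whose last letter is adjacent to c.

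All other points are *irrational*. Identify two sequences if their shift orbits meet. Let r(μ) be the number of classes represented by those v_c(μ) that are not eventually periodic. Thus r(μ)≤|C|.

### New results

**Theorem A.**

1. *In any family, P has at most max{2, r(μ)} branches at an irrational point μ.*
2. *For every scheme with |C|≥3 there is a slice with an irrational point at which P has exactly |C| branches.*

Part 1 gives the **Branch Theorem** whenever r≤2 throughout the family: for all x,y,z∈X,

[z,x]∩[z,y]=[z,m], where m is rational or is one of x,y,z.

This covers every family with two critical points, hence every cubic family. It also covers every slice in which at most one fixed critical value has an infinite orbit. By part 2, the Branch Theorem holds for all families on a given scheme **if and only if |C|≤2**.

Now let C={⋆}. Write x⪯y if x∈[⋆,y] in P, and let x∧y be the greatest common predecessor. Define the *size* ‖x‖ of a node to be its length, which is its period as a ⋆-periodic sequence. The size of an eventually periodic sequence is its preperiod plus its period. "Preperiodic" always means strictly preperiodic.

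**Theorem B.** *Let C={⋆}, in any degree. Let x,y be incomparable points of finite size with the same first letter, and put μ=x∧y.*

1. *Always ‖μ‖ ≤ ‖x‖+‖y‖−2.*
2. *If μ∈A^ℕ is periodic, then ‖μ‖ < max{‖x‖,‖y‖}.*
3. *If x,y are nodes and μ is preperiodic, then ‖μ‖ ≤ ‖x‖+‖y‖−5.*

*In degree two, each of 1 and 3 is an equality for pairs with both sizes arbitrarily large.*

**Corollary C.** *Suppose hyperbolic components of periods n and n′ lie in different subwakes of a Misiurewicz point c of the Mandelbrot set. Then the orbit of the critical value of z²+c has at most n+n′−5 points. The constant 5 is optimal.*

Section 6 proves that ⪯ is Kaffl's order on quadratic kneading sequences. Her theorem is therefore contained in the case |A|=2 of Theorem A, and Theorem B sharpens it. To my knowledge, Theorem A for |C|≥2, the sharp bounds of Theorem B, and Corollary C are new. Like Kaffl's theorem, Theorem A concerns abstract kneading data. I do not claim that the examples in part 2 are realized by polynomials.

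**Sources of ideas.** Gluing sequences into trees, and describing branches by first differences, go back to Penrose [P]; see also [LS]. The finite dynamical trees below resemble the Schreier graphs of kneading automata [N]. The triod test is a version of the one in [BKS]. The count in Lemma 3 adapts the growing trees of Blokh and Levin [BL]. Outside Corollary C and Section 6, no proof relies on an external result.

## 2. Trees of sequences

Write x|ₙ for the first n symbols of x, or for all of x if it is shorter. Let diff(x,y) be the first position at which x and y differ.

A *gluing* π assigns a sequence π(u,c)∈A^ℕ beginning with u to each pair (u,c) in which the last letter of u is adjacent to c. It defines graphs Γₙ on the sets {x|ₙ : x∈X}: join wc to π(wa,c)|ₙ whenever |w|<n and a is adjacent to c.

The graph Γ₀ is a point. The graph Γₙ₊₁ arises from Γₙ by expanding each vertex w∈Aⁿ into a copy of S. Hence every Γₙ is a tree, and truncation maps geodesics onto geodesics. The set X is the inverse limit of the vertex sets. Define

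[x,z] = {y∈X : y|ₙ lies on the geodesic from x|ₙ to z|ₙ for all n},

and ]x,z[ = [x,z]∖{x,z}.

Medians in the Γₙ are compatible with truncation. So any x,y,z have a unique median m, and [z,x]∩[z,y]=[z,m]. On a finite subset of X, betweenness agrees with betweenness in Γₙ for all large n. We may therefore use the elementary properties of trees.

Two points x,z≠y lie in the same *branch* at y if y∉[x,z]. The *hull* of a set is the union of the intervals between its points. The *valence* of y in a convex set H is the number of branches at y that meet H. *Ends* have valence one, and *branch points* have valence at least three. If H is the hull of a finite set with at least two points, then its ends belong to that set, and

$$\sum_{y\text{ a branch point of }H}(\operatorname{val}_H y-2)=\#\{\text{ends of }H\}-2. \tag{1}$$

For a word u, the cylinder uX is convex. We call the sequences π(wa,c) the *neighbours* of the node wc. Nothing lies strictly between a node and a neighbour, and every interval leaving the node contains exactly one neighbour.

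### The branches at a sequence

Fix μ∈A^ℕ. A *gate of level n* is a pair g=(n,c) with c adjacent to μₙ. Its node is ĝ=μ|ₙ₋₁c.

The *exit* e(x) of a point x≠μ is the gate (n,c) in which n=diff(x,μ) and c is the first vertex after μₙ on the path in S from μₙ to xₙ. In particular e(ĝ)=g. Put

ρ(n,c)=e(π(μ|ₙ,c)).

This is undefined if π(μ|ₙ,c)=μ, and the orbit then stops. Otherwise ρ increases the level.

**Lemma 1.** *Let x≠μ and N≥diff(x,μ). In Γ_N, the vertex next to μ|_N in the direction of x|_N is ĝ, where g is the last gate of level at most N in the ρ-orbit of e(x). Consequently, x and z lie in the same branch at μ if and only if the ρ-orbits of e(x) and e(z) meet.*

*Proof.* For N=diff(x,μ), the first statement is the definition of e(x). Suppose it holds for N, with g=(n,c). In Γ_{N+1}, the geodesic from x|_{N+1} enters the copy of S over μ|_N along the edge from ĝ to π(μ|ₙ,c)|_{N+1}. If this last vertex is μ|_{N+1}, nothing changes. Otherwise ρ(g) has level N+1, and its node is the last vertex before μ|_{N+1}. This completes the induction.

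Finally, μ∉[x,z] exactly when, for some N, the directions from μ|_N to x|_N and z|_N coincide. ∎

### Dynamical and parameter trees

Fix a family. The *dynamical tree* T_μ is given by the gluing π(u,c)=u v_c(μ). This formula gives:

**(P)** For every word u, the map x↦ux is a bijection from X onto uX that preserves and reflects betweenness in T_μ.

The *parameter tree* P is given by letting π(u,c) be the solution t of t=u v_c(t). This equation determines t letter by letter. For c=⋆ the solution is u^∞.

**Proposition 2.** *For every μ∈A^ℕ, the map ρ at μ is the same in P and in T_μ. Hence the branches at μ are the same subsets of X in both trees.*

*Proof.* Let (n,c) be a gate, put F(t)=μ|ₙ v_c(t), and let t be the fixed point of F. If t=μ, both maps are undefined at (n,c). Otherwise

diff(F(μ),t) = diff(F(μ),F(t)) > diff(μ,t).

So F(μ) and t leave μ at the same position with the same letter. They have the same exit. ∎

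## 3. Proof of Theorem A

**Lemma 3.** *Suppose μ is not eventually periodic and ρ has q≥3 disjoint infinite orbits. Then q≤r(μ).*

*Proof.* Work in T_μ, and write v_c=v_c(μ) and r=r(μ). Choose representatives θ₁=μ, θ₂,…,θ_r of the classes counted by r. There are a finite set F and a constant K such that, for all t and c,

σᵗv_c ∈ F ∪ {σˢθᵢ : s≤t+K, i≤r}.

Let H_N be the hull of F∪{σˢθᵢ : s≤N, i≤r}.

For large n, let (mᵢ,cᵢ) be the last gate of level at most n in the i-th orbit. The q points μ|_{mᵢ}v_{cᵢ} begin with μ|ₙ and lie in different branches at μ. By (P), the points σ^{n−mᵢ}v_{cᵢ} lie in different branches at σⁿμ.

The orbits are infinite, so each mᵢ tends to infinity with n. Hence for every L≥1 there is n_L such that

$$\sigma^n\mu\text{ has valence at least }q\text{ in }H_{n-L}\quad\text{for all }n\ge n_L. \tag{2}$$

Take L=1. For n₁≤n≤N, the point σⁿμ is not an end of H_N. So H_N has at most (r−1)N+K′ ends, with K′ independent of N.

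Now take any L, and N≥max(n₁,n_L). The points σⁿμ with n₁≤n≤N+L are distinct and have valence at least q in H_N. For n≤N this follows from (2) with 1, and for n>N from (2) with L. By (1),

(q−2)(N+L−n₁) ≤ (r−1)N+K′.

If q>r, this gives (q−2)(L−n₁)≤K′ for every L, which is impossible. ∎

**Part 1.** At an irrational μ, the map ρ is everywhere defined, so all its orbits are infinite. Apply Lemma 1, Proposition 2 and Lemma 3.

**Part 2.** Let r=|C|≥3 and C′=C∖{⋆}. We construct μ and the sequences v_c, for c∈C′, together. Put v_⋆=μ.

We use r *readers*. Initially there is one at the start of each v_c with c∈C′, and one at the start of an arbitrary fixed sequence. At time n, each reader reads its next letter b. If b≠μₙ, it is *reset*: from time n+1 it reads v_c from the beginning, where c is the first vertex on the path in S from μₙ to b.

The successive resets (n,c) of one reader form a ρ-orbit in T_μ. We arrange that:

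- (a) no two readers are reset at the same time;
- (b) every reader is reset infinitely often;
- (c) the gaps between consecutive resets of the same reader are unbounded.

At each moment, only a finite prefix of each v_c has been written. For c∈C′, a reader of v_c is its *leader* if it has read all the written letters.

A round starts with one leader for each c∈C′ and one *spare* reader whose next letter is already determined. This holds initially, when nothing is written. Choose c∈C′ and perform three steps.

1. The spare is about to read a letter b. Choose the next letter of μ adjacent to c, and separated from b by c. Append it to every v_{c′} with c′∈C′. Only the spare is reset, and it goes to v_c. Call it the *successor*.

2. The successor now reads the first letter a of v_c. Let a be the next letter of μ. Append a to each v_{c′} with c′∈C′∖{c}, and append a different letter to v_c. Only the old leader of c is reset. It becomes the spare.

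3. Until the successor has read all written letters of v_c, append each letter it reads to μ and to each v_{c′} with c′∈C′∖{c}. Append nothing to v_c. Only the spare can be reset during this step. At its end, the successor is the leader of c.

The spare's next letter is always determined. If it reads μ, it lags behind the present time. If it reads some v_{c′} with c′∈C′, it started later than the leader or successor on that sequence. So the rounds can continue forever.

Choose c cyclically in C′. Then (a) and (b) hold. The written prefixes grow in every round, and the successor reads a whole written prefix before its next reset. This gives (c).

By (c), the numbers diff(σⁿμ,v_c) take arbitrarily large finite values. Hence μ is not eventually periodic. By (a) and (b), ρ has r disjoint infinite orbits. Lemma 3 now forces r(μ)=r, so the orbit of μ meets the orbit of no other critical value. Thus μ is irrational in the slice defined by the v_c. It has at least r branches, and by part 1 exactly r. ∎

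## 4. One critical point

From now on C={⋆}. Gates at μ are just positive integers, and

ρ(n) = n+diff(σⁿμ,μ) = diff((μ|ₙ)^∞,μ).

An orbit stops at n exactly when σⁿμ=μ. The orbit of 1 is the usual internal address.

Write m∼n if the orbits of m and n meet. Let [n] denote both the class of n and the corresponding branch at μ. A point x≠μ lies in [diff(x,μ)]. The *root branch* [1] contains ⋆.

In T_μ, define σ_a(ax)=x, and σ_a(z)=μ if z does not begin with a. In the second case we say that z is *reset*. The tree Γₙ₊₁ consists of the copies aΓₙ, each joined to ⋆ at aμ|ₙ. So z↦aσ_a(z) is, at every level, the nearest-point retraction onto aX. In particular, σ_a maps [x,z] into [σ_a x,σ_a z]. We also get the following two facts.

**(T) Triod test.** Let y∈A^ℕ begin with a. A *step* replaces (x,y,z) by (σ_a x,σy,σ_a z). It *fails* if neither x nor z begins with a. Then y∈[x,z] if and only if the step does not fail and σy∈[σ_a x,σ_a z]. The same holds from level n+1 to level n. Hence y∈[x,z] if and only if the iteration never fails.

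**(V)** Let G be convex and invariant under every σ_a. If y∈G∩A^ℕ and σy≠μ, then val_G(σy)≥val_G(y). This follows from (T), since σ_a x≠σy for all x≠y.

Put cₙ=σⁿ⁻¹μ, and let H be the hull of {⋆}∪orb μ in T_μ. It is invariant under every σ_a. The next lemma is the familiar fact that the critical value is an end of the Hubbard tree (compare [HS1]).

**Lemma 4.** *Every point of orb μ other than μ lies in [1].*

*Proof.* Suppose x∈orb μ, x≠μ, and k=diff(x,μ)≁1. Let m be the last element of the orbit of 1 that is at most k. Then m<k.

The sequence μ|ₘμ begins with μ|ₖ, and it either equals μ or lies in [1]. Hence μ∈[μ|ₘμ, μ|ₖ₋₁⋆]. By (P), cₖ∈[cₖ₋ₘ,⋆]. So the hull of ⋆,c₁,…,cₖ₋₁ is invariant under every σ_a, and therefore equals H.

By assumption c₁ is not an end of H. By (V) and induction, no cₙ is an end. So H has at most one end, contradicting (1). ∎

**Lemma 5.** *Let μ have exact period p. The branches [p],[2p],… are distinct, and exactly one of the following holds.*

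- *Tame case: [1]=[p], and there are no other branches. Every m≤p lies in [p] or [2p].*
- *Primitive case: the orbit of 1 is infinite, and [1] is the only other branch. Every m≤p lies in [1] or [p].*

*Proof.* Orbits stop exactly at the multiples of p, so these lie in distinct classes. Also ρ(n+p)=ρ(n)+p, so translation by p preserves ∼.

If m<sp<ρ(m)<∞, then Lemma 4 gives

ρ(m)−sp = diff(σ^{sp−m}μ,μ) ∼ 1.

Thus an orbit that jumps over sp belongs to [sp+1]. Consequently every m with (s−1)p<m≤sp lies in [sp] or [sp+1].

In particular, 1∼p or 1∼p+1. In the first case, sp+1∼(s+1)p for all s. In the second, sp+1∼1 for all s. The orbit of 1 is then infinite, since otherwise the orbits of 1 and p+1 would stop at different multiples of p. ∎

## 5. Proof of Theorem B and Corollary C

Since x and y have the same first letter, μ≠⋆. So ⋆,x,y lie in three different branches of P at μ. By Theorem A, μ is a node, periodic or preperiodic. For a node x, let orb x be the set of its ‖x‖ nonempty suffixes.

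### Part 2

Let p be the exact period of μ. By Lemma 5, one of the two points, say x, lies in [sp], with s≥3 in the tame case and s≥2 in the primitive case. Then diff(x,μ)>p, and σᵖx lies in [(s−1)p]≠[1]. If x is a node, ‖x‖>p follows at once.

Suppose x is a sequence with ‖x‖≤p. Then σᵖx=σⁱx for some 0≤i<p. We have i≠0, because x and σᵖx lie in different branches. By Lemma 4, μ∈]σⁱμ,σⁱx[ in T_μ.

The endpoints of this interval share their first p−i letters. So (P) gives σ^{p−i}μ∈]μ,σᵖx[. By Lemma 4 again, σᵖx∈[1], a contradiction.

### Part 1

For periodic μ this follows from part 2.

Let μ be preperiodic, and let G be the hull in T_μ of ⋆ and the orbits of μ, x and y. By Proposition 2, μ is a branch point of G. By (V), so is every point of orb μ. The point ⋆ is not an end, because μ is not constant. So all ends lie in orb x∪orb y, and (1) gives the bound.

Finally, let μ=u⋆ be a node of size p. Let τ=(ua)^∞ be its neighbour in P towards x.

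The branches at u⋆ are the same in P and T_τ. This is clear for points of uX. For any other point, Lemma 1 and Proposition 2 show that its geodesic to u in Γₚ₋₁ arrives through the same node τ|ₘ₋₁⋆ in both trees. At level p it then enters the copy of S at the word uτₚ₋ₘ in both trees.

Let G be the hull in T_τ of ⋆ and the orbits of τ, x and y. It contains three neighbours ubτ of u⋆. By invariance, all p suffixes of u⋆, including ⋆, are branch points of G. Either x=τ, or τ∈]⋆,x[ and (V) shows that no point of orb τ is an end. Again all ends lie in orb x∪orb y, and (1) gives the bound.

### Part 3

Let j be the least integer outside [1], and k the least integer outside [1]∪[j]. The numbers diff(x,μ)≤‖x‖ and diff(y,μ)≤‖y‖ lie in different classes, neither of which is [1]. Hence j+k≤‖x‖+‖y‖. It suffices to prove ‖μ‖≤j+k−5.

Work in T_μ, and put

Bₙ(m)={z : μ|ₙ₋₁z lies in the branch [m]}.

All ρ-orbits are infinite, so this set is nonempty. By (P) it is a branch at cₙ, and different classes give different branches. Note that ⋆∈Bₙ(n), and that c₁∈Bₙ(n−1) for n≥2.

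For m≤n, the branch Bₙ(m) meets H. Indeed, let m′ be the last element of the orbit of m that is at most n. The branch contains ⋆ if m′=n, and contains c_{n−m′} otherwise.

Thus cₙ has valence at least two in H for n≥j, and at least three for n≥k. The valence of ⋆ is the number of letters occurring in μ, which is at least two. So the ends of H are among c₁,…,c_{j−1}, and H has at most j−3 branch points. This gives

‖μ‖ ≤ (k−1)+(j−3).

Suppose equality holds. Then:

- c_{j−1} is an end of H;
- none of c₁,…,cₖ₋₁ is a branch point, so in particular c_j≠cₖ;
- ⋆ is not a branch point, so exactly two letters occur in μ.

For n∈{j,k}, the branch Bₙ₋₁(n) misses H. For n=j, the only branch meeting H is B_{j−1}(1). For n=k, the only two are Bₖ₋₁(1) and Bₖ₋₁(j).

Consider the convex sets K_a={z : az∈H}. We have just shown that

$$K_{\mu_{n-1}}\text{ contains }c_n\text{ and misses }B_n(n)\ni\star\qquad(n=j,k). \tag{3}$$

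On the other hand, K_{μ₁} contains c₁, because μ₁μ∈[⋆,c₁]. It also contains the first cᵢ that begins with the other letter. So it contains ⋆. By (3), both μ_{j−1} and μₖ₋₁ differ from μ₁. They are therefore the same letter a, and c_j,cₖ∈K_a.

For n=j,k we have n−1≁n, by minimality. Hence c_j and cₖ both lie in ]⋆,c₁[. Let cₙ be the one farther from ⋆. The other lies in Bₙ(n)∩K_a, contradicting (3). This proves part 3.

### Sharpness

Start from (U,V)=(1101, 11011), and apply any sequence of the moves

(U,V)↦(U,UV),  (U,V)↦(V,VU).

The following properties hold initially, with W=110111:

- U^∞ begins with UV, and V^∞ begins with VU;
- {UV,VU}={W011,W101} for a word W ending in 0111;
- U and V are concatenations of the blocks 1101 and 11011, and end in different blocks.

Both moves preserve them, with W replaced by UW or VW respectively.

Put μ=W1^∞. Its last zero is at position ℓ=|W|−3, so

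‖μ‖ = ℓ+1 = |U|+|V|−5.

The sequence μ begins with 110, and consecutive zeros are 4 or 5 apart. We have ρ(1)=3. If z<ℓ is the position of a zero, then ρ(z)=z+3, and ρ(z+3) is the position of the next zero. Hence 1∼ℓ.

For m≥ℓ we have ρ(m)=m+3. So 1∼|W|, and |W|, |W|+1, |W|+2 lie in three different classes.

The words U and V are prefixes of W. The first two properties therefore give

{ρ(|U|),ρ(|V|)}={|W|+1,|W|+2}.

Consequently x∧y=μ whenever x and y first differ from μ at the positions |U| and |V|.

Replacing the last letters of U and V by ⋆ gives equality in part 3. For part 1, write the two words as R1101 and R′11011, and take x=R11(0)^∞ and y=R′1(10)^∞. Their sizes add up to |U|+|V|−3=‖μ‖+2.

Repeating the second move gives the lengths (4,5), (5,9), (9,14), (14,23), and so on. Both tend to infinity. ∎

### Proof of Corollary C

We use the following standard facts [DH].

- The Julia set J of f(z)=z²+c is a dendrite, and its periodic rays land at periodic points.
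- The parameter rays landing at c have the same angles as the dynamic rays landing at the critical value.
- The two preimages of one such dynamic ray cut J into two subdendrites meeting at 0, each mapped homeomorphically onto J. Distinct points have distinct itineraries for this partition.
- The root of a component of period n is the landing point of a parameter ray of period n.

Let μ be the itinerary of c. Then ‖μ‖ is the number of points in the orbit of c.

Choose root angles φ,φ′ of the two components. The dynamic rays at angles 0,φ,φ′ land at periodic points in three different components of J∖{c}. Their itineraries ξ₀,ξ,ξ′ have periods dividing 1,n,n′.

Suppose y∈[x,z] in J, and none of the three points is precritical. Then at least one of x,z lies in the same half as y. Moreover, f(y) lies between their images, provided that the image of a point in the other half is replaced by c. So the triod test for μ and any two of ξ₀,ξ,ξ′ never fails.

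These three sequences thus lie in different branches at μ in T_μ, and hence in P. In P they are neighbours of the nodes ⋆, ξ|ₙ₋₁⋆ and ξ′|_{n′−1}⋆. So μ is the meet of the last two nodes, and Theorem B(3) applies.

For optimality, take the Misiurewicz point with angles 9/56, 11/56, 15/56. Its critical value has an orbit of four points. Its two subwakes contain the components with root angles 5/31 and 1/5, of periods 5 and 4. ∎

## 6. Agreement with Kaffl's order

**Lemma 6.** *Let τ be periodic, and let λ≠τ be a sequence. Then τ⪯λ if and only if*

$$\tau\in[x,\lambda]\text{ in }T_\lambda\quad\text{for all }x\in\{\star\}\cup\operatorname{orb}\tau. \tag{4}$$

*Proof.* The triod steps for T_τ and T_λ differ only in whether a reset entry becomes τ or λ.

Assume (4). In T_λ, no point of orb τ other than τ lies in [τ,λ]. So for y∈orb τ, the relation y∈[λ,z] implies y∈[τ,z]. Run the test for T_τ on (⋆,τ,λ). By induction, the middle entry always lies between the other two in T_λ. So the test never fails, and τ⪯λ by Proposition 2.

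Conversely, assume τ⪯λ. In the rest of the proof, intervals and branches refer to T_τ. We have λ∉[1]. By Lemma 4, τ∈[x,λ] for all x∈{⋆}∪orb τ.

Run the test for T_λ on (x,τ,λ). We show that the middle entry always lies between the other two, so that the test never fails. Only a step with a reset needs checking. After such a step we know y∈[τ,z] and need y∈[λ,z]. Here y∈orb τ, and z is the entry that was not reset.

If y≠τ, this follows from y∉[τ,λ]. If y=τ and z∈orb τ, we already know it. In the remaining case y=τ, and the entry z was equal to λ some t≥1 steps earlier and has not been reset since. Thus λ=uz and uτ∈orb τ, with |u|=t.

- If uτ≠τ, then τ∈]uτ,uz[. By (P), σᵗτ∈]τ,z[. So z∈[1] by Lemma 4.
- If uτ=τ, then the period p of τ divides t. By Lemma 5, λ∈[sp] for some s, and then z∈[sp−t].

In both cases z and λ lie in different branches at τ, as required. ∎

Now let A={0,1}. As in [K1], nontrivial kneading sequences begin with 1.

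A node u⋆≠⋆ has two neighbours (ua)^∞ in P. The *upper* one is the one whose internal address contains |u|+1; the other is the *lower* one. At either neighbour, the ρ-orbit of |u|+1 stops immediately. So the node lies in the root branch at the upper neighbour only. Hence

lower ≺ u⋆ ≺ upper,

with nothing in between, and every strict successor of u⋆ is ⪰ its upper neighbour. The upper sequence of ⋆ is 1^∞.

For ⋆-periodic κ and ν, Kaffl defines κ<ν to mean that the Hubbard tree of ν has a characteristic periodic point whose itinerary is the upper sequence of κ. A non-periodic μ is declared larger than all its truncations μᵏ=μ|_{Sₖ−1}⋆, where (Sₖ) is its internal address. It is declared smaller than a ⋆-periodic ν if all the μᵏ are. One then takes the transitive hull.

**Proposition 7.** *On ⋆-periodic and non-periodic quadratic kneading sequences, < and ≺ coincide.*

*Proof.* Let ν≠⋆ be a node with lower sequence λ. Let (Y,f) be its minimal Hubbard tree, with critical point t₀ and critical value t₁. We use these facts from [K1, Section 2 and the lemma "Existence of Dynamical Parent"].

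- The point t₁ is an end, and f is injective on each side of t₀.
- Every periodic orbit other than the critical one has a characteristic point. It separates t₁ from t₀ and from the rest of its orbit.
- There is a characteristic point z_λ such that all points of [z_λ,t₁[ have itinerary λ.

*Step 1: comparison of Y with T_λ.* Let ι:Y→X be the itinerary, cut after its first ⋆. The fibres of t↦ι(t)|_N are convex. They are single points over nodes, and open sets otherwise. Points near a point with itinerary u⋆ have itineraries of the form uaλ.

Along an arc of Y, the map ι|_N therefore traces a walk without returns in the graph Γ_N of T_λ. Such a walk is a geodesic. So ι([x,z])⊂[ιx,ιz].

Every sequence y∈[ιx,ιz] is attained. Indeed, the subarcs on which ι|_N=y|_N are nonempty and nested. Let t lie in all their closures. If t is not precritical, then ι(t)=y. Otherwise the subarcs all abut t from one side, and the constant itinerary near t on that side is y.

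*Step 2: nodes.* Let κ be a node with upper sequence τ. Then κ≺ν if and only if τ⪯λ. If τ=λ, the point z_λ shows that κ<ν as well. So assume τ≠λ.

A characteristic point z with itinerary τ lies outside [z_λ,t₁]. It therefore lies in [x,z_λ] for all x∈{t₀}∪orb z. Applying ι gives (4), so τ⪯λ.

Conversely, suppose τ⪯λ, so that (4) holds. Then λ∉orb τ. By Step 1, the set of points of Y with itinerary τ is nonempty and convex. It is closed, because a precritical limit point would force λ∈orb τ. An iterate of f maps this subtree into itself, so it contains a periodic point.

Let τ′∈orb τ be the itinerary of the characteristic point of that orbit. As just shown, τ′ also satisfies (4). Thus τ∈[τ′,λ] and τ′∈[τ,λ]. Hence τ′=τ, and κ<ν.

*Step 3: non-periodic sequences.* By Lemma 1, the truncations μᵏ lie in [⋆,μ] in P. They share arbitrarily long prefixes with μ. So μ⪯ν if and only if all μᵏ⪯ν. Also, x≺μ implies x≺μᵏ for large k, since otherwise x∈[μᵏ,μ] for infinitely many k, forcing x=μ. Kaffl's extension rules therefore generate exactly ≺. ∎

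Kaffl's two alternatives can now be read off. Let ν,ν′ be incomparable quadratic kneading sequences, not necessarily of finite size, and put m=ν∧ν′. Nodes have only two branches in degree two, so Theorem A shows that m is an eventually periodic sequence.

- If m is preperiodic, the common predecessors of ν and ν′ form [⋆,m].
- If m has exact period p and is tame, it is the upper sequence of κ=m|ₚ₋₁⋆. The common predecessors in Kaffl's space form [⋆,κ].
- If m has exact period p and is primitive, it is the lower sequence of κ=m|ₚ₋₁⋆. They form [⋆,κ]∖{κ}, and κ is primitive in Kaffl's sense.

In the last two cases ‖κ‖=‖m‖, so Theorem B bounds Kaffl's branch point in every case.
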